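\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
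\newcommand{\sB}{\mathsf{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\ula}{\underline{\lambda}}
\newcommand{\ua}{\underline{a}}
\newcommand{\lam}[1]{\lambda^{(#1)}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\corr}{\rightsquigarrow}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Hochschild homology of tensor product algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

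\begin{abstract}
We show that the Hochschild complex of Webster's categorification of a tensor product of irreducible integrable modules is the tensor product of the Hochschild complexes of the factors. This holds in every symmetrizable Kac--Moody type, over every commutative ring, and for highest and lowest weight factors in any order. In degree zero it identifies the trace of a tensor product algebra with a tensor product of Weyl modules, extending a theorem of Leonard and Reeks from ADE type and characteristic zero. We also deduce that over a field the Hochschild homology of the categorified quantum group has a coproduct. The proof uses a semiorthogonal decomposition in place of a deformation argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The categories of higher representation theory are usually built to have prescribed Grothendieck groups. They have other linear invariants, which see morphisms as well as objects and often carry more symmetry. The first of these is the \emph{trace} of a $\kk$-linear category $\cA$,
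\[
\Tr(\cA)=\Big(\bigoplus_{X}\cA(X,X)\Big)\Big/\operatorname{span}_\kk\{fg-gf\}.
\]
It is the zeroth homology of the \emph{Hochschild complex} $C(\cA)$, whose full homology we write as $\HH_*(\cA)$.

Let $\g$ be a symmetrizable Kac--Moody algebra and $\cU$ the categorified quantum group of Khovanov--Lauda \cite{KL10} and Rouquier \cite{Rou08}. For a dominant weight $\lambda$, the KLR category $\cR$ has a cyclotomic quotient $\cR^\lambda$ and a deformed version $\check\cR^\lambda$. Both categorify the irreducible module of highest weight $\lambda$ \cite{KK12,Web17}. For a sequence $\ula=(\lam1,\ldots,\lam n)$ of dominant weights, Webster's tensor product algebras \cite{Web17,Web12} give categories $\cX^{\ula}$ and $\check\cX^{\ula}$ which categorify the tensor product of the irreducibles.

The traces of these categories are understood in ADE type and characteristic zero. Beliakova, Habiro, Lauda and Webster \cite{BHLW17} identified $\Tr(\cU)$ with the current algebra $\dot U(\g[t])$, and the traces of $\check\cR^\lambda$ and $\cR^\lambda$ with the global and local Weyl modules $\WW(\lambda)$ and $W(\lambda)$; see also \cite{BHLZ17,SVV17}. Leonard and Reeks \cite{LR19} then proved that the traces of $\check\cX^{\ula}$ and $\cX^{\ula}$ are tensor products of Weyl modules. They compare dimensions at the special and generic points of the deformation, and this depends on the freeness of global Weyl modules for ADE current algebras. Later work on centers, such as \cite{HMSW26}, reaches other types and positive characteristic, but concerns a single cyclotomic quotient.

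In this paper we remove the restrictions on the type, the ground ring and the homological degree. The downward strings, upward strings and bubbles of $\cU$ give actions of three bialgebras $C(\cR)$, $C(\cR^\op)$ and $C(\Pi)$ on the Hochschild complex of a 2-representation. Here $\Pi$ is a ring of symmetric functions, and the coproducts of the first two come from restriction. We call a map \emph{equivariant} if it commutes with these three actions.

\begin{introtheorem}\label{thm:A}
Let $\g$ be symmetrizable, $\kk$ a commutative ring, and $\ula$ a sequence of dominant weights. For every homogeneous choice of KLR parameters there are equivariant isomorphisms
\begin{align*}
C(\check\cR^{\lam n})\otimes\cdots\otimes C(\check\cR^{\lam1})&\longrightarrow C(\check\cX^{\ula}),\\
C(\cR^{\lam n})\otimes\cdots\otimes C(\cR^{\lam1})&\longrightarrow C(\cX^{\ula})
\end{align*}
in the derived category of $\kk$. In degree zero they give isomorphisms of graded $\Tr(\cU)$-modules
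\[
\WW(\lam1)\otimes\cdots\otimes\WW(\lam n)\cong\Tr(\check\cX^{\ula}),\qquad
W(\lam1)\otimes\cdots\otimes W(\lam n)\cong\Tr(\cX^{\ula}).
\]
\end{introtheorem}

The Weyl modules here are those of the algebra $\Tr(\cU)$, defined by the usual universal property. In ADE type and characteristic zero the last statement is the theorem of \cite{LR19}. In other cases we do not give a presentation of $\Tr(\cU)$, and we do not compute the higher homology of a single factor.

Outside finite type, lowest weight modules are not highest weight modules, and the two kinds can be mixed in a tensor product. Following \cite{Web15}, we define in \S\ref{ss:mixed} a 2-representation $\cY^{\ua}$ for any such product. The symbol $\ua$ records the weights and the deformation.

\begin{introtheorem}\label{thm:B}
Let $\g$ be symmetrizable and $\kk$ a commutative ring. For dominant and antidominant weights in any order, there is an equivariant isomorphism
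\[
C(\cY^{a^{(n)}})\otimes\cdots\otimes C(\cY^{a^{(1)}})\longrightarrow C(\cY^{\ua}).
\]
Each $\cY^{a^{(k)}}$ is Morita equivalent to a cyclotomic quotient of the KLR category of downward or of upward strings.
\end{introtheorem}

Mixed tensor products form a faithful family of modules. This lets us extend the three coproducts to the whole categorified quantum group.

\begin{introtheorem}\label{thm:C}
Let $\bH=\HH_*(\cU)$ with $\kk$ a field, or $\bH=\Tr(\cU)$ with $\kk$ any commutative ring. The coproducts on downward strings, upward strings and bubbles extend uniquely to a multiplicative, coassociative coproduct
\[
\delta_{\mu',\mu''}:\bH1_{\mu'+\mu''}\longrightarrow\bH1_{\mu'}\otimes\bH1_{\mu''}.
\]
In particular, Theorems~\ref{thm:A} and~\ref{thm:B} give isomorphisms of $\bH$-modules.
\end{introtheorem}

We now sketch the argument. Over a field, Webster showed that a tensor product algebra is standardly stratified by tensor products of cyclotomic quotients \cite{Web17}, and \cite{LR19} uses this to bound its trace from above. Standard modules are perfect complexes, so the stratification gives a semiorthogonal decomposition. Hochschild homology is additive for such decompositions, a principle that was applied to Soergel categories in \cite{GHW22}. No dimension count is then needed.

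It remains to construct the decomposition in our generality and to prove equivariance. Both come from a statement about one red string (Proposition~\ref{prop:key}), which upgrades an exact sequence of Kang and Kashiwara to a filtration of bimodules. Additivity turns this filtration into the coproduct formula for downward strings. Its mirror image, applied to the inverse isomorphism, gives the formula for upward strings. For lowest weights we realize red and blue strings inside a larger categorified quantum group, and use adjunctions to return to the KLR category.

Sections~\ref{sec:HH} and~\ref{sec:CQG} contain the background on Hochschild homology and categorified quantum groups. Section~\ref{sec:one} treats one red string, and Section~\ref{sec:add} computes the effect of adding a red string to a category. Section~\ref{sec:Weyl} identifies the factors in degree zero. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Section~\ref{sec:low}, and Theorem~\ref{thm:A} in Section~\ref{sec:proof}.

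\subsubsection*{Conventions}

Unadorned tensor products and all Hochschild complexes are taken over the commutative ring $\kk$. Categories are small and $\kk$-linear, with morphism spaces projective over $\kk$. We always include morphisms of all degrees, so our categories are the starred ones of \cite{LR19}. Modules are contravariant functors, and $h_X=\cA(-,X)$. For a functor $G$ we write $G^*$ for restriction and $G_!$ for derived induction.

The length of a word $\bw$ is $|\bw|$. A \emph{splitting} $(\bw',\bw'')$ of $\bw$ is a partition of its positions into two sets, recorded by the resulting subwords.

\section{Hochschild homology}\label{sec:HH}

In this section we collect the formal properties of $C$ that we need.

A \emph{correspondence} $G:\cA\corr\cB$ is an object of the derived category of bimodules whose value at each object of $\cA$ is a perfect complex of $\cB$-modules. Correspondences compose by derived tensor product, and every functor gives one. We say that $G$ is \emph{built from} $G_1,\ldots,G_r$ if it sits at the top of a finite tower of exact triangles with these cones.

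\begin{theorem}[\cite{Kel98,Kel99,Tab05}; see {\cite[\S5]{Kel06}}]\label{thm:Keller}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item A correspondence $G$ induces a morphism $C(G)$ in the derived category of $\kk$. This is compatible with composition and with the K\"unneth isomorphism $C(\cA)\otimes C(\cB)\cong C(\cA\otimes\cB)$. The functor $C$ inverts Morita equivalences and commutes with filtered unions.
\item If $G$ is built from correspondences $G_1,\ldots,G_r$, then $C(G)=\sum_s C(G_s)$.
\item Let $G_k:\cA_k\corr\cB$, for $0\le k\le r$, be fully faithful on perfect complexes. Suppose that their images generate the perfect complexes over $\cB$, and that $\RHom(G_kX,G_lY)=0$ for $k<l$. Then $\bigoplus_kC(\cA_k)\to C(\cB)$ is an isomorphism.
\item Let $\cA\subseteq\cB$ be a full subcategory and $\cJ$ the ideal that it generates. Suppose that each $\cJ(-,X)$ lies in the localizing subcategory generated by the $h_Y$ with $Y\in\cA$. Then there is an exact triangle $C(\cA)\to C(\cB)\to C(\cB/\cJ)\to$.
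\end{enumerate}
\end{theorem}

If $G$ is graded, then $C(G)$ preserves the internal degree. Reversing Hochschild chains gives an isomorphism $C(\cA^\op)\cong C(\cA)$, natural for functors.

\section{Categorified quantum groups}\label{sec:CQG}

In this section we recall KLR categories, their cyclotomic quotients and the 2-category $\cU$. We define the three coproducts and prove a triangular decomposition of $C(\cU)$.

\subsection{KLR categories}

Fix a symmetrizable Cartan datum with finite index set $I$, linearly independent simple roots $\alpha_i$, fundamental weights $\Lambda_i$ and symmetrizing integers $d_i$. Write $\langle i,\lambda\rangle$ for the value of the $i$th coroot on $\lambda$, and $\langle i,j\rangle=\langle i,\alpha_j\rangle$. Fix polynomials $Q_{ij}(u,v)=Q_{ji}(v,u)$ over $\kk$ with $Q_{ii}=0$. For $i\ne j$ we require that $Q_{ij}$ is homogeneous of degree $-2d_i\langle i,j\rangle$ when $\deg u=2d_i$ and $\deg v=2d_j$, and that the coefficient $t_{ij}$ of $u^{-\langle i,j\rangle}$ is a unit.

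The \emph{KLR category} $\cR$ is the strict monoidal category whose objects are words $\bi=i_m\cdots i_1$ in $I$. We number strings from right to left. Morphisms are generated by dots $y_p$ and crossings $\psi_p$, with relations
\begin{gather*}
\psi_p^2=Q_{i_pi_{p+1}}(y_p,y_{p+1}),\qquad
\psi_py_{p+1}-y_p\psi_p=y_{p+1}\psi_p-\psi_py_p=\delta_{i_p,i_{p+1}},\\
\psi_{p+1}\psi_p\psi_{p+1}-\psi_p\psi_{p+1}\psi_p=\delta_{i_p,i_{p+2}}\frac{Q_{i_pi_{p+1}}(y_p,y_{p+1})-Q_{i_pi_{p+1}}(y_{p+2},y_{p+1})}{y_p-y_{p+2}}
\end{gather*}
on the source $\bi$. Reflection in a horizontal line gives an isomorphism $\cR\cong\cR^\op$.

The following facts hold for any set of colours and any polynomials with $Q_{ij}(u,v)=Q_{ji}(v,u)$ and $Q_{ii}=0$; see \cite[Theorem~3.7]{Rou08} and \cite[\S2.6]{KL09}. The \emph{basis theorem} says that a morphism space has a basis consisting of one reduced diagram for each colour-preserving permutation, times a monomial in the dots. So $\cR(\bw,\bu\bv)$, as a functor of $(\bu,\bv)$, is the sum of the functors $\cR(\bw',\bu)\otimes\cR(\bw'',\bv)$ over all splittings. Induction along concatenation, written $\circ$, is therefore exact and satisfies the \emph{shuffle formula}
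\begin{equation}\label{eq:shuffle}
(Y\circ V)(\bw)=\bigoplus_{(\bw',\bw'')}Y(\bw')\otimes V(\bw'').
\end{equation}
The \emph{Mackey theorem} says that the restriction of $Y\circ V$ along concatenation has a natural filtration. Its subquotients are obtained by restricting $Y$ and $V$, exchanging the two middle factors, and inducing.

\subsection{Coproducts}\label{ss:coproducts}

Define $\delta:\cR\corr\cR\otimes\cR$ and $\delta:\cR^\op\corr\cR^\op\otimes\cR^\op$ by
\[
\delta(\bk)(\bk',\bk'')=\cR(\bk'\bk'',\bk)\qquad\text{and}\qquad\delta(\bk)(\bk',\bk'')=\cR(\bk,\bk'\bk'')
\]
respectively. Their values are finitely generated projective modules, and they are coassociative. By the Mackey theorem and Theorem~\ref{thm:Keller}(ii), they make $C(\cR)$ and $C(\cR^\op)$ into bialgebras in the derived category of $\kk$. We multiply in $C(\cR^\op)$ by concatenating in the reverse order.

Let $\Pi=\kk[b_{j,r}\mid j\in I,\ r\ge1]$, with $\deg b_{j,r}=2d_jr$, and put $b_j(x)=1+\sum_rb_{j,r}x^r$. We give $\Pi$ the coproduct $\delta(b_j(x))=b_j(x)\otimes b_j(x)$, so $C(\Pi)$ is a bialgebra too.

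The next lemma is a form of \cite[Theorem~2.2]{LV11}. It is needed only for lowest weights.

\begin{lemma}\label{lem:Frob}
The right module $(\bk',\bk'')\mapsto\cR(\bk'\bk'',\bk)$ and the left module $(\bl',\bl'')\mapsto\cR(\bk,\bl''\bl')$ over $\cR\otimes\cR$ are dual, naturally in $\bk$.
\end{lemma}

\begin{proof}
Fix lengths $m'$ and $m''$. Pair the two modules by composing and then projecting $\cR(\bk'\bk'',\bl''\bl')$ onto its top Mackey subquotient $\cR(\bk',\bl')\otimes\cR(\bk'',\bl'')$, in which the two blocks cross. Both modules have generators indexed by the splittings $s$ of $\bk$, with $\ell(s)$ and $m'm''-\ell(s)$ crossings respectively. A diagram with at most $m'm''$ crossings projects to zero unless its permutation is the block crossing. So the matrix of the pairing is unitriangular.
\end{proof}

An \emph{$\cR$-category} is a category $\cM$ with a strict left action of $\cR$ and a homomorphism from $\Pi$ to its center. These define functors $\sF:\cR\otimes\cM\to\cM$ and $\sB:\Pi\otimes\cM\to\cM$. We call $\cM$ \emph{admissible} if
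\[
\sE:\cR^\op\otimes\cM\corr\cM,\qquad \sE(\bk,M)=\cM(\bk\,-,M),
\]
is a correspondence. In that case the three bialgebras act on $C(\cM)$. They act on a tensor product of such complexes through $\delta$.

\subsection{Cyclotomic quotients}

A \emph{cyclotomic datum} $a$ of dominant weight $\lambda$ consists of a commutative $\kk$-algebra $A$, projective over $\kk$, and monic polynomials $a_i\in A[u]$ of degree $\langle i,\lambda\rangle$. Let $\cR^a$ be the quotient of $\cR\otimes A$ by the ideal generated by the endomorphisms $a_{i_1}(y_1)$ of the words $\bi$. Put $N_\bi=\cR^a(-,\bi)$.

The \emph{undeformed} datum has $A=\kk$ and $a_i=u^{\langle i,\lambda\rangle}$, and gives $\cR^\lambda$. The \emph{deformed} datum has
\[
A=\bA_\lambda=\Pi/(b_{i,r}\mid r>\langle i,\lambda\rangle),\qquad a_i(u)=u^{\langle i,\lambda\rangle}b_i(u^{-1}),
\]
and gives $\check\cR^\lambda$.

Let $b_j(x)$ act on a word in $\cR^a$ by a product of factors. There is one factor $x^{\langle j,\lambda\rangle}a_j(x^{-1})$, and each string with colour $i$ and dot $y$ contributes
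\begin{equation}\label{eq:slide}
(1-xy)^{-2}\quad(i=j),\qquad\qquad t_{ji}^{-1}x^{-\langle j,i\rangle}Q_{ji}(x^{-1},y)\quad(i\ne j).
\end{equation}
This product is symmetric in the dots of each colour and hence central. So $\cR^a$ is an $\cR$-category.

\begin{theorem}[{\cite[Theorems~4.5 and~4.7]{KK12}}]\label{thm:KK}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The modules $N_\bi(\bk\,-)$ are finitely generated and projective. In particular $\cR^a$ is admissible, and its morphism spaces are finitely generated projective $A$-modules.
\item There is an exact sequence of $\cR\otimes A$-modules
\[
0\to N_\bi\circ h_i\to h_i\circ N_\bi\to N_{i\bi}\to0.
\]
The first map crosses the new string over all the others and applies $a_i$ to its dot at the far right.
\end{enumerate}
\end{theorem}

Kang and Kashiwara work over a non-negatively graded base ring. We apply their theorem to the ring generated over $\ZZ$ by indeterminate coefficients for the $Q_{ij}$ and $a_i$, with the $t_{ij}$ inverted. All the modules are projective over that ring, so the statement survives any base change.

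\subsection{The 2-category}

We define $\cU$ as in \cite{Rou08}. It is generated by 1-morphisms $\cF_i$ (downward strings) with an action of $\cR$, and their right adjoints $\cE_i$ (upward strings), subject to inversion relations. This agrees with the diagrammatic definition \cite{Bru16}. We use the following properties.

\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} The adjoint $\cE_\bk$ of $\cF_\bk$ is both a left and a right adjoint, naturally in $\bk\in\cR$ \cite{BHLW16}. Upward strings also form a KLR category.
\item\label{U2} We have $\cE_i\cF_j\cong\cF_j\cE_i$ for $i\ne j$. Every word in the $\cE_i$ and $\cF_i$ is a summand of a finite sum of words $\cF_\bj\cE_\bi$ that use no further colours.
\item\label{U3} Normalized counterclockwise bubbles define a map from $\Pi$ to the endomorphisms of each $1_\mu$. The series $b_j(x)$ on the left of a downward string equals \eqref{eq:slide} times $b_j(x)$ on its right \cite{BHLW16}.
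\item\label{U4} For each matching of the endpoints, choose a minimal diagram and a point on each of its strings. These diagrams, with any number of dots at the chosen points, form a basis of the 2-morphism space over $\Pi$ acting at the far right.
\end{enumerate}

Property \ref{U4} is \cite[Theorem~A]{Web16} when the $d_i$ are invertible in $\kk$. That restriction can be dropped. Indeed, the spanning argument of \cite[\S3.2]{KL10} divides only by the $t_{ij}$. The ring of indeterminate coefficients embeds in a field of characteristic zero, so the spanning set is a basis over that ring, and we can change base.

Every 2-representation is an admissible $\cR$-category, with $\sE$ given by the upward strings and $\sB$ by the bubbles on the left. Projective $\cR^a$-modules form a 2-representation \cite{KK12,Web17}, which induces the structure described above.

We write $\cU1_\mu$ for the category of 1-morphisms with source $\mu$. The proof of the next proposition uses a triangular basis in the sense of \cite{Bru23}.

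\begin{proposition}\label{prop:triangular}
The functor from $\cD=\cR\otimes\cR^\op\otimes\Pi$ to $\cU1_\mu$ that sends $(\bj,\bi)$ to $\cF_\bj\cE_\bi1_\mu$, with bubbles at the far right, induces an isomorphism $C(\cD)\cong C(\cU1_\mu)$.
\end{proposition}

\begin{proof}
By \ref{U2} we may restrict to the objects $\cF_\bj\cE_\bi1_\mu$. Say that such an object has level $|\bj|$. Choose the diagrams in \ref{U4} with caps at the bottom and cups at the top. Each morphism space is then a direct sum of subspaces $x\,\cD\,y$, where $x$ runs over dotted diagrams of cups and $y$ over dotted diagrams of caps. Unless they are identities, $x$ raises the level and $y$ lowers it.

Let $\cJ_k$ be the ideal generated by the objects of level at most $k$. A product $(xdy)(x'd'y')$ through an object of level $k$ either has $y=x'=1$ or factors through a lower level. So by induction $\cJ_k$ is the sum of the subspaces $x\,\cD\,y$ whose middle part has level at most $k$.

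For $Z'$ of level $l$, put $\bar h_{Z'}=h_{Z'}/\cJ_{l-1}(-,Z')$. Then $\cJ_l(-,Z)/\cJ_{l-1}(-,Z)$ is the direct sum of the $\bar h_{Z'}$, over the cup diagrams $Z'\to Z$ with $Z'$ of level $l$. By induction, $\cJ_{k-1}(-,Z)$ lies in the localizing subcategory generated by the objects of level less than $k$. Theorem~\ref{thm:Keller}(iv) therefore applies to the inclusion of these objects among those of level at most $k$. The quotient is the level $k$ part of $\cD$, and our functor splits the triangle. Now take the union over $k$.
\end{proof}

\section{Standard modules for one red string}\label{sec:one}

In this section we fix a cyclotomic datum $a$ and describe what happens when black strings are added to the left of a red one. As in \cite{Web12}, we treat the red string as an extra colour.

Form the KLR category over $A$ with one more colour $\fr$, where $Q_{i\fr}(u,v)=a_i(u)$. Let $\cT$ be its full subcategory on the words $\bi\fr\bj$, with the central dot on the red string set to zero. Concatenation gives left and right actions of $\cR$ on $\cT$. The basis theorem, the shuffle formula and the Mackey theorem all apply, and $\cT\cong\cT^\op$.

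We call $|\bj|$ the \emph{depth} of $\bi\fr\bj$, and call an object \emph{violating} if its depth is positive. The relations show that $\cR^a$ is the quotient of $\cT$ by the violating objects. So we regard $N_\bi$ as a $\cT$-module. The formula for $b_j(x)$ on $\cR^a$ also defines a central action of $\Pi$ on $\cT$.

For a $\cT$-module $Y$, let $\Res_kY$ be the $\cT\otimes\cR$-module $(Z,\bl)\mapsto Y(Z\bl)$, where $|\bl|=k$. We call $N_\bi\circ h_\bj$ a \emph{standard module of depth $|\bj|$}. By \eqref{eq:shuffle} it vanishes in depth greater than $|\bj|$, and
\begin{equation}\label{eq:resstd}
\Res_{|\bj|}(N_\bi\circ h_\bj)=N_\bi\otimes h_\bj.
\end{equation}

\begin{lemma}\label{lem:KKT}
There is an exact sequence of $\cT$-modules
\[
0\to N_\bi\circ h_i\to h_i\circ N_\bi\to N_{i\bi}\to0.
\]
Hence $h_\bk\circ N_\bi$ has a filtration with subquotients $N_{\bk'\bi}\circ h_{\bk''}$, one for each splitting of $\bk$.
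\end{lemma}

\begin{proof}
The Mackey theorem gives $\Res_1(h_i\circ N_\bi)\cong N_\bi\otimes h_i$, via the diagram that takes the new string to the far right. By adjunction we obtain a map $N_\bi\circ h_i\to h_i\circ N_\bi$. It is bijective in depth one, and both modules vanish in greater depth.

In depth zero, \eqref{eq:shuffle} identifies the two modules with those of Theorem~\ref{thm:KK}(ii). For $N_\bi\circ h_i$, this identification takes the new string across the red one. A double crossing with the red string equals $a_i(y)$, so our map becomes the map of that theorem. This proves exactness. The filtration follows by induction on $|\bk|$.
\end{proof}

\begin{lemma}\label{lem:perfect}
The module $N_\bi\circ h_\bj$ lies in the thick subcategory generated by the objects of depth at least $|\bj|$. The kernel of $h_{\bi\fr}\to N_\bi$ lies in the thick subcategory generated by the violating objects.
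\end{lemma}

\begin{proof}
We have $h_{\bi\fr}=h_\bi\circ N_\emptyset$. By Lemma~\ref{lem:KKT}, the kernel is filtered by modules $N_{\bi'}\circ h_{\bi''}$ with $\bi''\neq\emptyset$ and $|\bi'|<|\bi|$. Both claims follow by induction on $|\bi|$.
\end{proof}

The filtration of Lemma~\ref{lem:KKT} is not preserved by crossings in $\bk$. The next proposition replaces it with one that is.

\begin{proposition}\label{prop:key}
The correspondence $\cR\otimes\cR^a\corr\cT$ given by $(\bk,\bi)\mapsto h_\bk\circ N_\bi$ has a filtration by sub-bimodules, finite for each length $|\bk|$. Its associated graded bimodule is
\[
(\bk,\bi)\longmapsto\delta(\bk)\otimes_{\cR\otimes\cR}\big((\bk',\bk'')\mapsto N_{\bk'\bi}\circ h_{\bk''}\big).
\]
\end{proposition}

\begin{proof}
Put $Y=h_\bk\circ N_\bi$, and let $Y^k$ be the submodule generated by the values of $Y$ in depth at least $k$. This filtration is natural in $\bk$ and $\bi$.

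By Lemma~\ref{lem:perfect}, $\Ext^1(S,S')=0$ for standard modules such that $S$ has greater depth than $S'$. So we can reorder the filtration of Lemma~\ref{lem:KKT} to put the deeper standard modules at the bottom. The submodule made from those of depth at least $k$ is generated in depth at least $k$, and its quotient vanishes there. It is therefore $Y^k$. Thus $Y^k/Y^{k+1}$ is an iterated extension of standard modules of depth $k$. By \eqref{eq:resstd} and exactness, the counit of adjunction identifies $Y^k/Y^{k+1}$ with the module induced from
\[
\Res_k(Y^k/Y^{k+1})=\Res_k(Y/Y^{k+1}).
\]

We compute this restriction. In a diagram from an object of depth $k$ to a deeper one, some black string crosses the red string from left to right. We may choose the reduced diagram so that it begins by moving the rightmost such string just across the red one. This first step comes from $\cT\otimes\cR$ and ends in depth $k+1$. Hence $\Res_k(Y/Y^{k+1})$ is the largest quotient of $\Res_kY$ that vanishes when the $\cT$-variable is violating.

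Since $N_\bi$ vanishes on violating objects, the Mackey filtration of $\Res_kY$ has only the term in which all strings of $N_\bi$ stay in the first factor. So, naturally in $\bk$ and $\bi$,
\[
\Res_kY\cong\delta(\bk)\otimes_{\cR\otimes\cR}\big((\bk',\bk'')\mapsto(h_{\bk'}\circ N_\bi)\otimes h_{\bk''}\big),\qquad|\bk''|=k.
\]
The largest quotient of $h_{\bk'}\circ N_\bi$ that vanishes on violating objects is $N_{\bk'\bi}$. Inducing back to $\cT$ gives the result.
\end{proof}

\section{Adding a red string}\label{sec:add}

In this section we show that adding a red string to an $\cR$-category tensors its Hochschild complex with $C(\cR^a)$. We then apply this to tensor product algebras.

\subsection{The general statement}

By Lemma~\ref{lem:perfect}, $N_\bi$ has a finite resolution $N_\bi^\bullet$ by finitely generated projective $\cT$-modules. We treat it as a complex of summands of sums of objects of $\cT$.

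\begin{definition}\label{def:red}
Let $\cM$ and $\cX$ be $\cR$-categories. A \emph{red string} of type $a$ from $\cM$ to $\cX$ is a functor $\Phi:\cT\otimes\cM\to\cX$, written $(Z,M)\mapsto ZM$, with the following properties.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} It commutes with the left actions of $\cR$, it is balanced over $\cR$, and $\Pi$ acts on $ZM$ through $\delta$.
\item\label{R2} Every object of $\cX$ is a summand of a finite sum of objects $\bi\fr M$.
\item\label{R3} Whenever $|\bj|\le|\bi|$, the map
\begin{equation}\label{eq:R3}
\cT(\bj\fr,N_\bi^\bullet)\otimes\cM(M',M)\longrightarrow\cX(\bj\fr M',N_\bi^\bullet M)
\end{equation}
is a quasi-isomorphism. The same holds for $\Phi^\op$, using $\cT\cong\cT^\op$.
\end{enumerate}
\end{definition}

The source of \eqref{eq:R3} has cohomology $\cR^a(\bj,\bi)\otimes\cM(M',M)$, which is zero if $|\bj|<|\bi|$. We call $|\bi|$ the \emph{level} of $\bi\fr M$, and define
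\[
\Delta:\cR^a\otimes\cM\corr\cX,\qquad\Delta(\bi,M)=\Phi_!(N_\bi\otimes h_M).
\]
Its value is represented by the complex $N_\bi^\bullet M$.

\begin{theorem}\label{thm:onestep}
Let $\Phi$ be a red string from an admissible $\cM$ to $\cX$. Suppose either that $\cX$ is admissible, or that each module $\cX(\bk\,-,X)$ is supported on a direct factor of $\cX$ in which the level is bounded. Then $\cX$ is admissible, and
\[
C(\Delta):C(\cR^a)\otimes C(\cM)\longrightarrow C(\cX)
\]
is an equivariant isomorphism.
\end{theorem}

\begin{proof}
\emph{Step 1: $C(\Delta)$ is an isomorphism.} Let $\Delta_k$ be the part of $\Delta$ with $|\bi|=k$. A violating object of $\cT$ with $k$ black strings is sent to objects of level less than $k$. So by Lemma~\ref{lem:perfect},
\begin{equation}\label{eq:lower}
\text{the cone of }h_{\bi\fr M}\to\Delta(\bi,M)\text{ is generated by objects of level}<|\bi|.
\end{equation}
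By \ref{R3}, $\Delta(\bi,M)$ vanishes on these objects. For $|\bj|\le|\bi|$ we obtain
\[
\RHom(\Delta(\bj,M'),\Delta(\bi,M))\cong\Delta(\bi,M)(\bj\fr M')\cong\cR^a(\bj,\bi)\otimes\cM(M',M).
\]
So each $\Delta_k$ is fully faithful, and there are no morphisms from the image of $\Delta_k$ to that of $\Delta_l$ for $k<l$. By \eqref{eq:lower}, the images of $\Delta_0,\ldots,\Delta_r$ generate the same thick subcategory as the objects of level at most $r$. Apply Theorem~\ref{thm:Keller}(iii) and take the union over $r$, using \ref{R2}.

\emph{Step 2: downward strings and bubbles.} Apply $\Phi_!(-\otimes h_M)$ to Proposition~\ref{prop:key}. By \ref{R1}, it sends $h_\bk\circ N_\bi$ to $\sF(\bk,\Delta(\bi,M))$, and it sends $N_{\bk'\bi}\circ h_{\bk''}$ to $\Delta(\bk'\bi,\bk''M)$. So for each length $|\bk|$, the correspondence $\sF\circ(1\otimes\Delta)$ is built from the components of $\Delta\circ(\sF\otimes\sF)\circ(\delta\otimes1)$, with the tensor factors arranged in the evident order. Theorem~\ref{thm:Keller}(ii) gives equivariance for $C(\cR)$.

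The actions of $\Pi$ on $N_\bi$ through $\cT$ and through $\cR^a$ agree. So \ref{R1} gives an isomorphism $\sB\circ(1\otimes\Delta)\cong\Delta\circ(\sB\otimes\sB)\circ(\delta\otimes1)$, and hence equivariance for $C(\Pi)$.

\emph{Step 3: the inverse.} Let $\Delta^\circ(\bj,M')$ be the perfect complex of left $\cX$-modules defined by $\Phi^\op$. For a complex $Y$ of $\cX$-modules, define a complex of $\cR^a\otimes\cM$-modules by
\[
\Gamma(Y)(\bj,M')=Y\otimes^{\mathbf L}_\cX\Delta^\circ(\bj,M').
\]
Take $Y=\Delta(\bi,M)$. This expression vanishes for $|\bj|<|\bi|$ by \eqref{eq:lower} for $\Phi^\op$ and \ref{R3} for $\Phi$. It vanishes for $|\bj|>|\bi|$ by symmetry. For $|\bj|=|\bi|$ it is $\Delta(\bi,M)(\bj\fr M')$, which is $\cR^a(\bj,\bi)\otimes\cM(M',M)$ in cohomological degree zero.

This identification is natural in both variables for $\cR\otimes A\otimes\cM$, and therefore for its quotient $\cR^a\otimes\cM$. Hence $\Gamma\circ\Delta$ is the identity correspondence. The image of $\Delta$ generates the perfect complexes, so $\Gamma$ is a correspondence and $C(\Gamma)=C(\Delta)^{-1}$.

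\emph{Step 4: upward strings.} By the definition of induction,
\[
\Gamma(\cX(\bk\,-,X))(\bj,M')=\sF(\bk,\Delta^\circ(\bj,M'))(X).
\]
By Step 2 for $\Phi^\op$, the right side is built, naturally in all four variables, from the components of
\[
\cR(\bk,\bk'\bk'')\otimes_{\cR\otimes\cR}\Gamma(h_X)(\bk'\bj,\bk''M').
\]
Here $\bk'$ and $\bk''$ are the variables of the tensor product. In other words, $\Gamma\circ\sE$ is built from the components of $(\sE\otimes\sE)\circ(\delta\otimes\Gamma)$. These are correspondences because $\cR^a$ and $\cM$ are admissible. If $\cX$ is admissible, it follows that $C(\Gamma)$ is equivariant for $C(\cR^\op)$, and so is its inverse.

Finally, suppose that $Y=\cX(\bk\,-,X)$ is supported on a factor of bounded level. The semiorthogonal decomposition of Step 1 extends to the full derived category of that factor. So $Y$ is built from finitely many complexes $\Delta_k(Z_k)$, and Step 3 gives $\Gamma(Y)=\bigoplus_kZ_k$. We have just seen that $\Gamma(Y)$ is perfect. Hence $Y$ is perfect, and $\cX$ is admissible.
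\end{proof}

\subsection{Tensor product algebras}

Let $\ua=(a^{(1)},\ldots,a^{(n)})$ be cyclotomic data over $A_1,\ldots,A_n$. Form the KLR category over $A_1\otimes\cdots\otimes A_n$ with additional colours $\fr_1,\ldots,\fr_n$, where $Q_{i\fr_k}(u,v)=a^{(k)}_i(u)$ and $Q_{\fr_k\fr_l}=1$ for $k\ne l$. Let $\tilde\cX_n$ be the full subcategory on the words whose red letters read $\fr_n,\ldots,\fr_1$ from left to right, with red dots set to zero. A word is \emph{violating} if its rightmost letter is black. Let
\[
\pi:\tilde\cX_n\longrightarrow\cX_n=\cX^{\ua}
\]
be the quotient by the violating words. It is an $\cR$-category, where $b_j(x)$ acts as on $\cR^a$ but with one factor for each red string.

The sum of the morphism spaces of $\cX^{\ua}$ is Webster's tensor product algebra \cite{Web17,Web12}. The undeformed and deformed data give $\cX^{\ula}$ and $\check\cX^{\ula}$. These are Morita equivalent to the starred categories of \cite{LR19}, and $\sF$, $\sE$ and $\sB$ are the actions of strings and bubbles in Webster's 2-representation.

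Let $\cV_n$ be the thick subcategory of complexes over $\tilde\cX_n$ generated by the violating words. Put $\bar h_\bw=\pi^*h_{\pi\bw}$, and let $K_\bw$ be the kernel of $h_\bw\to\bar h_\bw$. We also write $\circ$ for induction along the concatenation $\cT\otimes\tilde\cX_{n-1}\to\tilde\cX_n$, where $\cT$ has type $a^{(n)}$. It is exact and satisfies \eqref{eq:shuffle}.

\begin{lemma}\label{lem:viol}
Every $K_\bw$ lies in $\cV_n$. The morphism spaces of $\cX_n$ are finitely generated projective modules over $A_1\otimes\cdots\otimes A_n$.
\end{lemma}

\begin{proof}
This is clear for $n=0$, where $\cX_0=\kk$. For $n>0$ write $\bw=\bi\fr_nM$. By Lemma~\ref{lem:KKT}, $h_\bw$ is filtered by the modules $N_{\bi'}\circ h_{\bi''M}$. Each of these is an extension of $N_{\bi'}\circ\bar h_{\bi''M}$ by $N_{\bi'}\circ K_{\bi''M}$.

The modules $N\circ K$ are generated by their values on violating words. They lie in $\cV_n$ by Lemma~\ref{lem:perfect} and induction. The modules $N\circ\bar h$ vanish on violating words by \eqref{eq:shuffle}. Their values are finitely generated and projective by Theorem~\ref{thm:KK}(i) and induction.

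Thus $\Ext^1(N\circ K,N'\circ\bar h)=0$, and we can reorder the filtration to put the modules $N\circ K$ at the bottom. The submodule that they form is generated by violating values, and its quotient vanishes on violating words. So it is $K_\bw$, and both claims follow.
\end{proof}

\begin{theorem}\label{thm:TP}
The category $\cX^{\ua}$ is admissible, and there is an equivariant isomorphism
\[
C(\cR^{a^{(n)}})\otimes\cdots\otimes C(\cR^{a^{(1)}})\longrightarrow C(\cX^{\ua}).
\]
\end{theorem}

\begin{proof}
Concatenation descends to a functor $\Phi:\cT\otimes\cX_{n-1}\to\cX_n$, which clearly satisfies \ref{R1} and \ref{R2}. We have $\Delta(\bi,M)=\pi_!(N_\bi\circ h_M)$.

By Lemma~\ref{lem:viol}, the unit $Y\to\pi^*\pi_!Y$ has its cone in $\cV_n$ when $Y$ is representable, and hence when $Y$ is perfect. The map $N_\bi\circ h_M\to N_\bi\circ\bar h_M$ also has its cone in $\cV_n$. The targets of both maps vanish on violating words, so they are right orthogonal to $\cV_n$. A map with these two properties is determined by its source up to unique isomorphism. Therefore $\pi^*\Delta(\bi,M)\cong N_\bi\circ\bar h_M$, compatibly with the maps from $N_\bi\circ h_M$. Now \eqref{eq:shuffle} gives
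\[
\Delta(\bi,M)(\bj\fr_nM')\cong\bigoplus_{(\bj',\bj'')}\cR^{a^{(n)}}(\bj',\bi)\otimes\cX_{n-1}(\bj''M',M).
\]
If $|\bj|\le|\bi|$, only $\bj'=\bj$ can contribute. This proves \eqref{eq:R3}, and reflection gives the statement for $\Phi^\op$.

The category $\cX_n$ decomposes according to the total weight of the black strings, and the level is bounded on each factor. The result follows from Theorem~\ref{thm:onestep} by induction on $n$.
\end{proof}

\section{Weyl modules}\label{sec:Weyl}

In this section we identify the trace of one cyclotomic quotient with a Weyl module. In ADE type and characteristic zero this is a theorem of \cite{BHLW17}; see also \cite{SVV17}. We give a proof in the generality that we need.

The endomorphism algebra of the word $i^p$ is the nilHecke algebra. It is the endomorphism algebra of $\kk[y_1,\ldots,y_p]$ as a free module over the symmetric polynomials $\Sym_p$, so the matrix trace identifies its trace with $\Sym_p$. Define
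\[
f_i^{(p)}(x)=\prod_{q=1}^p(1-xy_q)^{-1}\in\Sym_p[[x]]\subseteq\Tr(\cR)[[x]].
\]
The coefficients of $f^{(1)}_i(x)$ are the classes $[y^r]$. The matrix trace of a polynomial is the sum of its permutations, so $p!\,f_i^{(p)}(x)=f_i^{(1)}(x)^p$. The polynomial representation restricts to a tensor product of polynomial representations, so
\begin{equation}\label{eq:divided}
\delta(f_i^{(p)}(x))=\sum_{p'+p''=p}f_i^{(p')}(x)\otimes f_i^{(p'')}(x).
\end{equation}

The next lemma refines the rotation argument used in \cite{BHLW17} to span the trace.

\begin{lemma}\label{lem:kernel}
The kernel of $\Tr(\cR)\otimes A\to\Tr(\cR^a)$ is the left ideal generated by the coefficients of $x^k$ in $f_i^{(p)}(x)\,x^{\langle i,\lambda\rangle}a_i(x^{-1})$, for $i\in I$, $p\ge1$ and $k>\langle i,\lambda\rangle-p$.
\end{lemma}

\begin{proof}
Fix the number of strings. Let $R_{>m}$ be the algebra of diagrams on the strings numbered above $m$. We suppress the idempotents that record colours, and let $g$ denote any multiple of $a_{i_1}(y_1)$ by a polynomial in $y_1$. The kernel is spanned by the classes $[gz]$ with $z\in R_{>0}$.

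Let $K$ be the span of the classes $[g\psi_1\cdots\psi_{p-1}z]$ with $p\ge1$ and $z\in R_{>p}$. We claim that $[g\psi_1\cdots\psi_{m-1}z]\in K$ for all $z\in R_{>m-1}$, and argue by descending induction on $m$. By the basis theorem we may assume that $z=y_m^rz'$ or $z=y_m^rz'\psi_mz''$, with $z',z''\in R_{>m}$. Slide $y_m^r$ to the left until it becomes $y_1^r$. Each error term omits some $\psi_p$ and so lies in $K$. We may therefore take $r=0$. The first kind of $z$ now gives an element of $K$. For the second kind, $z'$ commutes with $g\psi_1\cdots\psi_{m-1}$, so
\[
[g\psi_1\cdots\psi_{m-1}z'\psi_mz'']=[g\psi_1\cdots\psi_mz''z'].
\]
This lies in $K$ by induction, which proves the claim. The case $m=1$ shows that the kernel is $K$.

A spanning element of $K$ vanishes unless its first $p$ strings have the same colour $i$. So $K$ is the left ideal generated by the classes $[y_1^ra_i(y_1)\psi_1\cdots\psi_{p-1}]$ on the words $i^p$. Crossings act on polynomials by divided differences. Write $\psi_1\cdots\psi_{p-1}$ as a combination of permutations over the field of rational functions; only the identity permutation contributes to the matrix trace. Up to sign, the trace of $y_1^r\psi_1\cdots\psi_{p-1}$ is therefore
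\[
\sum_{\sigma\in S_p}\sigma\Big(\frac{y_1^r}{(y_1-y_2)\cdots(y_{p-1}-y_p)}\Big)=\sum_{q=1}^p\frac{y_q^r}{\prod_{q'\ne q}(y_q-y_{q'})},
\]
where the equality follows from partial fractions by induction on $p$. The right side is the coefficient of $x^{r-p+1}$ in $f_i^{(p)}(x)$. This gives the stated generators.
\end{proof}

Taking $\lambda=0$ shows that the coefficients of the $f_i^{(p)}(x)$ generate $\Tr(\cR)$, and likewise for $\cR^\op$. By Proposition~\ref{prop:triangular}, these elements and $\Pi$ generate $\Tr(\cU)$.

\begin{definition}
For dominant $\lambda$, the \emph{global Weyl module} $\WW(\lambda)$ is the quotient of $\Tr(\cU)1_\lambda$ by the submodule generated by the following weight spaces: those of weight $\lambda+\gamma$, with $\gamma$ a non-zero sum of simple roots, and those of weight $\lambda-s\alpha_i$, with $s>\langle i,\lambda\rangle$. We write $w_\lambda$ for the image of $1_\lambda$. The \emph{local Weyl module} is $W(\lambda)=\WW(\lambda)\otimes_\Pi\kk$, where $\Pi$ acts by right multiplication.
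\end{definition}

For $\dot U(\g[t])$ these are the usual Weyl modules \cite{CFK10}.

\begin{proposition}\label{prop:Weyl}
There are isomorphisms of graded $\Tr(\cU)$-modules $\WW(\lambda)\cong\Tr(\check\cR^\lambda)$ and $W(\lambda)\cong\Tr(\cR^\lambda)$ that send $w_\lambda$ to the class of the empty word.
\end{proposition}

\begin{proof}
None of the weights in the definition occurs in $\check\cR^\lambda$, so there is a module map $\WW(\lambda)\to\Tr(\check\cR^\lambda)$. By Proposition~\ref{prop:triangular}, $\Tr(\cR)\otimes\Pi$ surjects onto $\WW(\lambda)$.

Fix $i\in I$. By \cite[Theorem~1.2]{BHLZ17}, the trace of $\cU(\mathfrak{sl}_2)$ over $\ZZ$ is Garland's integral form of $\dot U(\mathfrak{sl}_2[t])$. Under this isomorphism $f\otimes t^r$ corresponds to $[y^r]$, and $\exp(-\sum_{r\geq1}(h\otimes t^r)x^r/r)$ corresponds to $b_i(x)$. Garland's identity (\cite[Lemma~7.5]{Gar78}, \cite[Lemma~1.3]{CP01}) says that for $s\ge p\ge0$,
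\[
(e\otimes t)^{(s-p)}(f\otimes1)^{(s)}w_\lambda=\pm\big(\text{coefficient of }x^{s-p}\text{ in }f_i^{(p)}(x)b_i(x)\big)w_\lambda.
\]
The left side vanishes when $s>\langle i,\lambda\rangle$. The case $p=0$ shows that $\Pi$ acts through $\bA_\lambda$. The cases $p\geq1$ show that $\Tr(\cR)\otimes\bA_\lambda\to\WW(\lambda)$ kills the left ideal of Lemma~\ref{lem:kernel}. So it factors through a surjection $\Tr(\check\cR^\lambda)\to\WW(\lambda)$, and composing this with the first map gives the identity. This proves the global statement. The local one follows because the trace commutes with base change.
\end{proof}

\section{Lowest weights and the coproduct}\label{sec:low}

In this section we prove Theorems~\ref{thm:B} and~\ref{thm:C}.

\subsection{Mixed tensor products}\label{ss:mixed}

Let each $\lam k$ be a non-zero dominant or antidominant weight. Let $a^{(k)}$ be a cyclotomic datum over $A_k$ of weight $\pm\lam k$ whose polynomials are products of linear factors. This includes the undeformed datum, and also the \emph{generic} datum, in which the roots are independent variables generating $A_k$.

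Enlarge the Cartan datum as follows. For each $k$, each $i$ and each linear factor of $a_i^{(k)}$, add a vertex $z$ joined only to $i$, with $d_z=d_i$ and $Q_{iz}(u,v)=u-v$. The remaining new polynomials $Q$ between distinct vertices are $1$. Write $\hat\cU$, $\hat\cR$ and $\hat\Pi$ for the objects attached to the enlarged datum. Let $\fr_k$ be the product, in a fixed order, over the vertices added for $k$, of the $\cF_z$ if $\lam k$ is dominant and of the $\cE_z$ if it is antidominant. We call $\fr_k$ red or blue accordingly.

Let $\tilde\cY_n$ be the full subcategory of $\hat\cU1_0$ on the objects
\[
G_n\fr_n\cdots G_1\fr_1G_01_0,
\]
where each $G_k$ is a word in the $\cE_i$ and $\cF_i$ with $i\in I$. By \ref{U4}, the dot $v_z$ on each new string is central. We define $\cY_n=\cY^{\ua}$ in two steps. First kill the objects with $G_0\ne\emptyset$ and the bubbles of positive degree at the far right. Then change base from $\kk[v_z]$ to $A_1\otimes\cdots\otimes A_n$, sending each $v_z$ to the corresponding root. Left multiplication makes $\cY_n$ a 2-representation of $\cU$.

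This is the construction of \cite{Web15}, with red and blue strings regarded as strings of additional colours. We take it as our definition.

Suppose that $\fr_n$ is red. Sending $\fr$ to $\fr_n$ identifies $\cT$, for the generic datum, with a full subcategory of $\hat\cR$. Indeed, a double crossing gives the product of the linear factors, the braid relation follows from the Leibniz rule for divided differences, and the bases match.

\begin{lemma}\label{lem:mixed}
The morphism spaces of $\cY_n$ are projective over $A_1\otimes\cdots\otimes A_n$. If $\fr_n$ is red, concatenation defines a red string from $\cY_{n-1}$ to $\cY_n$. If it is blue, the same holds with upward and downward strings exchanged.
\end{lemma}

\begin{proof}
We treat the red case and the map \eqref{eq:R3}; the same argument applies to the blue case and to the opposite categories. Property \ref{R1} follows from \ref{U3}, and \ref{R2} follows from \ref{U2}.

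\emph{Step 1: \eqref{eq:R3} holds for $\tilde\cY_{n-1}$ and $\tilde\cY_n$, with the generic datum.} Put $G=MM'^\vee$, where $\vee$ denotes the adjoint. By adjunction, \eqref{eq:R3} becomes
\[
\cT(\bj\fr,N_\bi^\bullet)\otimes\hat\cU(1,G)\longrightarrow\hat\cU(\bj\fr_n,N_\bi^\bullet G).
\]
This map is defined and natural for all $G$ that avoid the colours of $\fr_n$. By \ref{U2} we may assume that $G=\cF_\bu\cE_\bv$. Moving $\cE_\bv$ back by adjunction leaves only downward strings. By \ref{U4} the map is then
\[
\cT(\bj\fr,N_\bi^\bullet)\otimes\hat\cR(\bv,\bu)\otimes\hat\Pi\longrightarrow\hat\cR(\bj\fr_n\bv,N_\bi^\bullet\bu)\otimes\hat\Pi.
\]
By \eqref{eq:shuffle}, the target has cohomology $\bigoplus\cR^{a}(\bj',\bi)\otimes\hat\cR(\bj''\bv,\bu)\otimes\hat\Pi$, summed over the splittings of $\bj$. For $|\bj|\le|\bi|$ only $\bj'=\bj$ can contribute, so the map is a quasi-isomorphism.

\emph{Step 2: projectivity.} For $Z,Y\in\tilde\cY_n$, consider the functor $G\mapsto\hat\cU(Z,YG)$ on $\tilde\cY_0$. We claim that it is a projective left module over $\tilde\cY_0\otimes\kk[v_z]$. For $n=0$ it is representable, by adjunction.

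For $n>0$, use adjunction and \ref{U2} to reduce to $Z=\cE_\bv\fr_nM'$ and $Y=\cE_\bu\fr_nM$. The upward strings commute with $\fr_n$. Step 1 with $\bi=\bj=\emptyset$ then identifies the functor with $\hat\cU(\cE_\bv M',\cE_\bu MG)$, tensored with the polynomial ring in the dots of $\fr_n$. The claim follows by induction.

\emph{Step 3: passing to the quotient.} The trivial 2-representation of $\hat\cU$ gives a $\tilde\cY_0$-module $\kk$. It is the quotient of $h_{1_0}$ by the maps from non-empty words and the bubbles of positive degree. By adjunction, a composite $Z\to Y'G\to Y$ factors through the evaluation map $YG^\vee G\to Y$. Hence
\[
\cY_n(Z,Y)=\hat\cU(Z,Y-)\otimes_{\tilde\cY_0\otimes\kk[v_z]}\big(\kk\otimes A_1\otimes\cdots\otimes A_n\big).
\]
By Step 2, this is projective over $A_1\otimes\cdots\otimes A_n$. Replace $M$ by $MG$ in Step 1. We get a quasi-isomorphism, natural in $G$, between bounded complexes of projective modules. It is therefore a homotopy equivalence, and it remains one after taking the tensor product above. The resolution $N_\bi^\bullet$ also survives base change, by Theorem~\ref{thm:KK}(i). This proves \eqref{eq:R3} for $\cY_{n-1}$ and $\cY_n$.
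\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We have $\cY_0=\kk$. For $n=1$, violating objects act as zero, so \ref{R2} and \ref{R3} show that $\cY_1$ is Morita equivalent to the cyclotomic quotient. All the $\cY_n$ are 2-representations and hence admissible. If $\fr_n$ is red, the inductive step is Theorem~\ref{thm:onestep} together with Lemma~\ref{lem:mixed}.

Suppose that $\fr_n$ is blue. By \ref{U1}, Theorem~\ref{thm:onestep} applies with the two orientations exchanged. Taking adjoints reverses the order of words. So the coproduct on $\cR^\op$ in \S\ref{ss:coproducts} is the flip of restriction along the concatenation of upward strings. Exchanging the orientations therefore replaces both coproducts on strings by their flips.

To correct this, apply the theorem to $\cY_{n-1}^\op$ and $\cY_n^\op$ instead. This is allowed because Definition~\ref{def:red} is symmetric. Under $C(\cA^\op)\cong C(\cA)$, each restriction functor is replaced by its dual. By Lemma~\ref{lem:Frob}, this flips the coproducts back. The actions of the adjoints are unchanged by \ref{U1}, and the coproduct on $\Pi$ is cocommutative. We obtain an equivariant isomorphism $C(\cY^{a^{(n)}})\otimes C(\cY_{n-1})\cong C(\cY_n)$, as required.
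\end{proof}

\subsection{The coproduct}

Let $\bH$ be as in Theorem~\ref{thm:C}. Write $H^-$, $H^+$ and $H^0$ for the corresponding homology of $\cR$, $\cR^\op$ and $\Pi$. We use Koszul signs for the homological degree. By Proposition~\ref{prop:triangular}, multiplication gives
\begin{equation}\label{eq:PBW}
H^-\otimes H^+\otimes H^0\cong\bH1_\mu.
\end{equation}
Call the number of strings in an element of $H^\pm$ its \emph{height}. For $m\geq0$, let $\bH_m1_\mu$ be the direct summand spanned by the products $x^-x^+x^0$ whose factors have heights, homological degrees and internal degrees at most $m$.

Following Lusztig's treatment of the modified quantum group \cite[Chapter~23]{Lus93}, we approximate $\bH1_\mu$ by a tensor product. Put $\sigma=\ell\sum_i\Lambda_i$ with $\ell$ large. Let $V^+$ be the homology of the cyclotomic quotient with the generic datum of weight $\mu+\sigma$. Let $V^-$ be the homology of the undeformed lowest weight quotient of weight $-\sigma$. Write $w^\pm\in V^\pm$ for the classes of the empty words. By Theorem~\ref{thm:B}, $V_\mu=V^+\otimes V^-$ is an $\bH$-module.

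\begin{lemma}\label{lem:faithful}
For fixed $\mu$ and $m$ and all large $\ell$, the map $\bH_m1_\mu\to V_\mu$ given by $x\mapsto x(w^+\otimes w^-)$ is a split injection.
\end{lemma}

\begin{proof}
The algebra $H^0$ acts on $w^-$ through its counit, and elements of $H^+$ of positive height kill $H^0w^+$. So
\[
x^-x^+x^0(w^+\otimes w^-)=\pm\,x^-x^0w^+\otimes x^+w^-+\cdots,
\]
where the omitted terms have smaller height in the second factor. By triangularity, it suffices to show that $H^-\otimes H^0\to V^+$ and $H^+\to V^-$ are split injective in a given bounded range.

The degrees of morphisms in $\cR$ on at most $m$ strings are bounded below, and the degrees of the generators of the cyclotomic ideals tend to infinity with $\ell$. So passing to a cyclotomic quotient does not change the Hochschild complex in our range. This deals with $V^-$. For $V^+$, it leaves the map on homology induced by $\Pi\to\bA_{\mu+\sigma}\to A$, where $A$ is the polynomial ring in the roots.

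The first arrow is bijective in our range. The second is the inclusion of symmetric polynomials, which is split as a map of $\kk$-modules. This proves the lemma for the trace. Over a field, the Hochschild homology of a polynomial ring is its algebra of differential forms. The second arrow is injective on forms because its Jacobian is a product of Vandermonde determinants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\tilde H$ be the free product of the bialgebras $H^-$, $H^+$ and $H^0$. Define $p_\mu:\tilde H\to\bH1_\mu$ by $x\mapsto x1_\mu$. It is surjective by \eqref{eq:PBW}. We must show that if $p_{\mu'+\mu''}(r)=0$, then
\[
s=(p_{\mu'}\otimes p_{\mu''})\delta(r)
\]
is zero. Choose $m$ so that $s\in\bH_m1_{\mu'}\otimes\bH_m1_{\mu''}$, and take $\ell$ large.

By Theorem~\ref{thm:B} for four factors, the $\tilde H$-module $V_{\mu'}\otimes V_{\mu''}$ is the homology of a 2-representation. So $r$ kills all its vectors of weight $\mu'+\mu''$. Applying $r$ to $(w^+\otimes w^-)\otimes(w^+\otimes w^-)$ gives the image of $s$ under the tensor product of the two maps of Lemma~\ref{lem:faithful}. That tensor product is injective, so $s=0$.

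Thus $\delta$ descends uniquely to maps $\delta_{\mu',\mu''}$. They inherit multiplicativity and coassociativity from $\tilde H$. Since the three bialgebras generate $\bH$, equivariant maps are $\bH$-linear.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:proof}

In this section we assemble the results above and compare them with \cite{LR19}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The isomorphisms of complexes are Theorem~\ref{thm:TP} for the deformed and undeformed data. They preserve the internal degree because the bimodules $\Delta$ are graded.

Hochschild complexes lie in non-negative homological degrees, so the zeroth homology of their tensor product is the tensor product of the traces. Proposition~\ref{prop:Weyl} identifies the factors with Weyl modules, and their tensor product is a $\Tr(\cU)$-module by Theorem~\ref{thm:C}. By equivariance, the generators of $\Tr(\cU)$ act on it as $\sF$, $\sE$ and $\sB$ act on the trace of the tensor product algebra.

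Finally, \eqref{eq:divided} and the remark after Lemma~\ref{lem:kernel} show that the coproduct on $\Tr(\cU)$ is cocommutative. So the order of the factors is immaterial in degree zero.
\end{proof}

The isomorphism of traces has a simple description. We have $\Delta(\emptyset,M)=h_{\fr M}$, so tensoring with $w_{\lam k}$ corresponds to adding the red string $\fr_k$ on the left. By equivariance, for $u_1,\ldots,u_n\in\Tr(\cU)$,
\[
u_n\big(w_{\lam n}\otimes\cdots\otimes u_2(w_{\lam2}\otimes u_1w_{\lam1})\big)\longmapsto[u_n\fr_n\cdots u_2\fr_2u_1\fr_1].
\]
In the deformed case the map is also linear over $\bA_{\lam1}\otimes\cdots\otimes\bA_{\lam n}$, since $\Delta$ commutes with this central action. In ADE type and characteristic zero, $\Tr(\cU)=\dot U(\g[t])$ by \cite{BHLW17}, and \eqref{eq:divided} is its usual coproduct. So in that case we recover the isomorphisms of \cite{LR19}.

\begin{remark}
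The isomorphism of Theorem~\ref{thm:TP} is induced by a correspondence from $\cR^{a^{(n)}}\otimes\cdots\otimes\cR^{a^{(1)}}$ to $\cX^{\ua}$. It is therefore a map of mixed complexes \cite{Kel99}, and it also identifies the cyclic homology of these two categories.
\end{remark}

\end{document}
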